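\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}

\title{A sharp criterion for the bifurcation of traveling waves in a Keller--Segel type free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional free boundary model of a crawling cell studied by Berlyand, Fuhrmann and Rybalko. They proved that traveling waves bifurcate from a radial steady state unless the surface tension $\beta$ belongs to a sequence $\beta_2,\beta_3,\dots$, and conjectured that bifurcation also occurs at these values. We decide the conjecture for every cell area: it is true at all $\beta_l$ with $l\ge3$ and false at $\beta_2$. We also prove that only one radial steady state can be a bifurcation point. Thus traveling waves bifurcate from radial steady states if and only if $\beta\ne\beta_2$. The proof combines a Lyapunov--Schmidt reduction with estimates, uniform in the area and in $l$, along the branches of nonradial steady states.
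\end{abstract}

\section{Introduction}

A keratocyte on a flat substrate can pass from rest to steady crawling with no external cue. In free boundary models this transition is a bifurcation from steady states to traveling waves. It was found in a one-dimensional contraction-driven model in \cite{RPT}, and two-dimensional simulations were compared with experiments in \cite{Bar}. Berlyand, Fuhrmann and Rybalko \cite{BFR} established it for a simplified version of the latter model. Our objective is to determine exactly when this bifurcation takes place.

In the model of \cite{BFR} the stress $S$ and the myosin density $m$ satisfy
\[
-\Delta S+S=\alpha m,\qquad \partial_tm=\Delta m-{\rm div}(m\nabla S)
\]
in the moving domain occupied by the cell. On its boundary $S$ and the myosin flux vanish, and the normal velocity equals $\partial_\nu S-\beta\kappa+\lambda$. Here $\nu$ is the outer normal, $\kappa$ is the curvature, $\beta>0$ is the surface tension, and $\lambda$ is the multiplier that keeps the area fixed. For a wave with velocity $(V,0)$ one has $\alpha m=\Lambda e^{S-Vx}$, so $\alpha$ drops out. If the area is $\pi R^2$ and lengths are measured in units of $R$, the problem becomes, after rescaling $\Lambda$, $V$ and $\lambda$,
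\begin{gather}
-\Delta S+R^2S=\Lambda e^{S-Vx}\ \text{ in }\Omega,\qquad S=0\ \text{ on }\partial\Omega,\qquad |\Omega|=\pi,\label{pde}\\
\beta\kappa-\partial_\nu S+V\nu_x=\lambda\ \text{ on }\partial\Omega.\label{bc}
\end{gather}
The parameters $R$ and $\beta$ are given, while $\Omega$, $S$, $\Lambda>0$, $V$ and $\lambda$ are unknown. We reserve the name \emph{traveling wave} for solutions with $V\neq0$. A \emph{radial steady state} is a solution with $V=0$, $\Omega$ the unit disk and $S=\Phi(r)$. Closeness of solutions refers to the constants and to the $C^{2,\gamma}$ norms of $\partial\Omega$ and of $S$ pulled back to the disk. Solutions \emph{bifurcate} from a radial state if they accumulate at it.

The main theorem of \cite{BFR} (Theorems 1.1 and 6.4 there) gives, by degree theory, traveling waves bifurcating from some radial state, provided that $\beta$ avoids a sequence $\beta_2,\beta_3,\dots$. At $\beta=\beta_l$ the shape mode $\cos l\vp$ becomes neutral together with the drift mode. It is conjectured in \cite[Remark 6.6]{BFR} that traveling waves and nonradial steady states then bifurcate simultaneously. Later works, such as \cite{RB,AMM,BKL}, treat models with other boundary conditions, in which the resting cell has constant density; in \cite{BKL} resonances are excluded by hypothesis. We know of no earlier result on the exceptional values.

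\begin{thm}\label{main}
For every $R>0$ there is a radial steady state $(\Lambda_0,\Phi_0)$ with the following properties. Here $\beta_2>\beta_3>\dots>0$ are the exceptional values of \cite{BFR}, given by \eqref{betan} at this state.
\begin{itemize}
\item[(i)] For no $\beta>0$ do traveling waves bifurcate from any other radial steady state.
\item[(ii)] If $\beta\ne\beta_2$, a continuous curve of traveling waves, parametrized by the velocity $V\in(0,V_0)$, bifurcates from $(\Lambda_0,\Phi_0)$. If $\beta\neq\beta_l$ for all $l$, the curve extends analytically to $|V|<V_0$ and contains all nearby traveling waves up to translation.
\item[(iii)] If $\beta=\beta_2$, some neighborhood of $(\Lambda_0,\Phi_0)$ contains no traveling wave.
\item[(iv)] Nonradial steady states bifurcate from $(\Lambda_0,\Phi_0)$ if and only if $\beta=\beta_l$ for some $l\geq2$.
\end{itemize}
\end{thm}

Thus the conjecture holds precisely for $l\ge3$. No symmetry of the waves is assumed in (i) and (iii).

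At $\beta_2$ we meet the $1{:}2$ mode interaction with $O(2)$ symmetry, where the outcome is known to depend on the signs of two quadratic coefficients \cite{D,AGH}. We determine these signs for all $R$. At $\beta_l$ with $l\ge3$ we must show that a cubic coefficient never vanishes, although the radial state is not explicit. This is the main difficulty. We compare it with a dominant term coming from the modes $l\pm1$, using the level set coordinates of classical symmetrization theory \cite{PS}. From \cite{BFR} we take the bifurcation condition, the use of Pohozaev's identity, and the factorization of the linearized operator by $\Phi'$. The monotonicity in $\Lambda$ of the bifurcation conditions along minimal solutions also appears there (Section 7 and Appendix A).

Section \ref{s:rad} identifies $(\Lambda_0,\Phi_0)$, and Section \ref{s:four} studies the linearized operator. Section \ref{s:red} reduces the problem to finite dimensions. In Section \ref{s:bif} we prove Theorem \ref{main}, using one proposition on nonradial steady states. That proposition is proved in Section \ref{s:non}, with a fourth order expansion deferred to Appendix \ref{s:app}.

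\section{Radially symmetric steady states}\label{s:rad}

A prime denotes $d/dr$, and a dot denotes $d/dt$ with $t=\log r$. Integrals in $r$ or $t$ without limits are over $0<r<1$. For a radial state put
\begin{gather*}
m=\Lambda e^\Phi,\quad f=m-R^2\Phi,\quad p=-\Phi',\quad q=rp,\quad q_1=q(1),\quad d=\dot p/p,\quad W=r^2(R^2-m),\\
L_n=-\partial_r^2-r^{-1}\partial_r+n^2r^{-2}+R^2-m .
\end{gather*}
By \cite[Lemma 2.4]{BFR}, $p>0$ on $(0,1]$. The equation for $\Phi$ gives $L_1p=0$, $d(0)=1$ and
\begin{equation}\label{ode}
\dot q=r^2f=q(1+d),\qquad \dot d=1+W-d^2,\qquad \dot W=2W+r^2mq .
\end{equation}
Let $\tilde\Phi(r)=2r^{-2}\int_0^r\Phi s\,ds$ and
\[
X=\frac1q\int_0^rmqs\,ds,\quad M=R^2\!\int_0^rqs\,ds,\quad N=R^2\!\int_0^r\tilde\Phi qs\,ds,\quad J=R^2\!\int\Phi^2r\,dr .
\]
The following identities are checked by differentiation:
\begin{gather}
M=R^2r^2(\tilde\Phi-\Phi),\qquad qX=\frac{q^2}2+R^2\!\int_0^r\Phi qs\,ds=\frac{q^2+N+\Phi M}2,\label{id1}\\
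qd=q-qX+M=q\Bigl(1-\frac q2\Bigr)+R^2\!\int_0^r(1-\Phi)qs\,ds.\label{id2}
\end{gather}
In particular $q_1X(1)=q_1^2/2+J$. We call the state \emph{subcritical} if $X(1)\le1$, and \emph{critical} if $X(1)=1$. Criticality is the bifurcation condition of \cite[Section 3]{BFR}. The state is \emph{stable} if the first Dirichlet eigenvalue of $L_0$ is positive.

\begin{lem}\label{l:sub}
A subcritical state is stable and satisfies
\begin{equation}\label{sub}
q_1<2,\qquad J\le q_1(1-q_1/2)\le1/2,\qquad d\ge1-q_1/2-J/4>0 .
\end{equation}
\end{lem}

\begin{proof}
The first two bounds follow from $q_1^2/2+J\le q_1$, which also gives $1-q_1/2-J/4\ge J/q_1-J/4>0$. As long as $d\ge0$, the function $q$ increases, and \eqref{id2} with $\Phi-1\le\Phi^2/4$ gives $d\ge1-q/2-J/4$. At a first zero of $d$, \eqref{id2} would give $q<qX\le q_1X(1)\le q_1$, hence $d>0$. So $d$ has no zero, and \eqref{sub} follows. Thus $p$ increases and $\Phi$ is concave, whence
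\begin{equation}\label{conc}
q\le q_1r,\qquad \Phi(0)(1-r)\le\Phi\le q_1(1-r),\qquad R^2\Phi(0)^2\le12J .
\end{equation}

If $\Phi(0)\le1$, stability follows from $L_0\Phi=m(1-\Phi)\ge0$. Let $\Phi(0)>1$. The function $w=2-q-2R^2\Phi/(e\Lambda)$ satisfies
\[
L_0w=2R^2(1-\Phi)(1-e^{\Phi-1})\ge0 .
\]
By \eqref{ode}--\eqref{id2}, $\Lambda=q_1(1+d(1))\ge q_1+2R^2\int\Phi r\,dr$. By \eqref{conc}, $\int\Phi r\,dr\ge1/6$ and $R^2\le6q_1(2-q_1)$. Hence
\[
\frac\Lambda{R^2}-\frac{q_1}e\ge\frac1{6(2-q_1)}+\frac{2-q_1}e+\frac13-\frac2e\ge\frac2{\sqrt{6e}}+\frac13-\frac2e>0 .
\]
Now \eqref{conc} gives $w>0$ on $[0,1]$, which proves stability.
\end{proof}

\begin{thm}\label{t:crit}
There is exactly one critical state $(\Lambda_0,\Phi_0)$. It lies on the analytic curve of stable states parametrized by $\Lambda$, and $\partial_\Lambda X(1)>0$ at $\Lambda_0$.
\end{thm}

\begin{proof}
Through a stable state passes an analytic curve with $\partial_\Lambda\Phi>0$. Decreasing $\Lambda$ decreases $m$ and preserves stability, so this curve continues to $(0,0)$. Hence all stable states lie on one curve, $0<\Lambda<\Lambda^*$. Integration by parts gives
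\[
\frac{q_1(X(1)-1)}\Lambda=\int\Bigl(e^\Phi+R^2\frac\Phi\Lambda\Bigr)r\,dr-1 .
\]
The right side has positive derivative along the curve, since $L_0(\Lambda\partial_\Lambda\Phi-\Phi)=m\Phi>0$. Together with Lemma \ref{l:sub}, this proves uniqueness and the last claim.

For small $\Lambda$ we have $X(1)=O(\Lambda)$. If $X(1)<1$ on the whole curve, then $\Phi<2$ by \eqref{conc}. Then $\Lambda^*<\infty$, and the curve ends at a subcritical state. That state is stable by Lemma \ref{l:sub}, contrary to the maximality of $\Lambda^*$.
\end{proof}

\begin{lem}\label{l:apr}
The critical state satisfies $X\le1$, $q_1>1$, $W\ge-9/4$ and $-9/4\le\dot d\le2d$.
\end{lem}

\begin{proof}
Consider first any state on the stable curve with $\Lambda\le\Lambda_0$. By \eqref{ode}--\eqref{id2}, $r^2(m-R^2\tilde\Phi)=q(2-X)$, so
\[
T:=qX-N=\int_0^rpq(2-X)\,ds .
\]
Since $m$ decreases in $r$, we have $M\le R^2qX/m$, and \eqref{id1} gives
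\[
q^2=qX+T-\Phi M\ge qXf/m+T .
\]
Therefore $qX'=r(mq-Xf)\ge rmT/q$. So if $X\le2$ on $[0,1]$, then $X$ increases and $X\le X(1)\le1$. The number $\max X$ is continuous in $\Lambda$ and tends to $0$ with $\Lambda$. It cannot enter $(1,2]$, so $X\le1$ at $\Lambda_0$. There $q_1^2=q_1+T(1)>q_1$.

Next, by \eqref{ode} and \eqref{id2},
\[
-W=2q-\frac{q^2}2+R^2\!\int_0^r(1-\Phi)qs\,ds-R^2r^2(1-\Phi)\le2+R^2r^2(\Phi-1)_+ .
\]
The last term is at most $R^2r^2\Phi^2/4\le J/2\le1/4$.

Where $d\le1$ we get $\dot d\ge W\ge-9/4$. On a maximal interval where $d>1$, the identity $q(d-1)=\int_0^r(R^2-m)qs\,ds$ forces $W>0$. There $\frac d{dt}(p^2\dot d)=p^2\dot W>0$, and so $\dot d\ge0$. Finally,
\[
\frac d{dt}\bigl[p^2(2d-2-\dot d)\bigr]=p^2\bigl[2(d-1)^2-r^2mq\bigr].
\]
Since $p$ increases, this gives $2d-2-\dot d\ge-qX>-2$.
\end{proof}

\section{Fourier analysis of the linearization}\label{s:four}

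For real $n\ge1$ let $\mu_n=n^2-1$, and let $p\psi_n$ be the regular solution of $L_nw=0$ with $\psi_n(1)=1$. Then
\begin{equation}\label{psi}
\frac d{dt}(p^2\dot\psi_n)=\mu_np^2\psi_n ,\qquad \psi_n>0,\qquad\psi_1=1.
\end{equation}
Put $\delta_n=\dot\psi_n/\psi_n$ and, for $n>1$, $\Gamma_n=\mu_n/\delta_n$. These functions satisfy
\begin{equation}\label{ric}
\dot\delta_n=\mu_n-2d\delta_n-\delta_n^2,\quad \delta_n(0)=n-1,\qquad
\dot\Gamma_n=\mu_n+2d\Gamma_n-\Gamma_n^2,\quad\Gamma_n(0)=n+1 .
\end{equation}
By comparison, $\delta_n$ and $\Gamma_n$ increase strictly with $n$. Hence $\psi_n$ decreases with $n$, and the numbers
\begin{equation}\label{betan}
\beta_n=\frac{q_1\delta_n(1)}{\mu_n}=\frac{q_1}{\Gamma_n(1)},\qquad n=2,3,\dots,
\end{equation}
decrease strictly. This holds at every radial state. Unless stated otherwise, $\beta_n$ refers to the critical one.

\begin{lem}\label{l:ric}
{\rm(a)} Along the stable curve, $\partial_\Lambda\log p$ is positive and decreasing in $r$, and $\partial_\Lambda\beta_n>0$.

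{\rm(b)} At the critical state and for $n\ge2$, the ratio $\delta_n/\sqrt{\mu_n}$ is at most $1$ and increases with $n$. Moreover,
\[
\Gamma_n\ge d,\qquad \Gamma_{2n}^2-\Gamma_n^2\ge2n^2,\qquad \frac1{\Gamma_3-\Gamma_2}\ge0.81,\qquad\frac1{\Gamma_{n+1}-\Gamma_n}\ge0.91\quad(n\ge3).
\]
\end{lem}

\begin{proof}
(a) The function $v=\partial_\Lambda\log p$ satisfies $(rp^2v')'=-rp^2\partial_\Lambda m<0$, and $v(1)>0$ by Hopf's lemma. So $q_1$ increases with $\Lambda$, and $\partial_\Lambda d=\dot v<0$. By \eqref{ric}, $\partial_\Lambda\delta_n\geq0$.

(b) Each claim follows by comparison in a first order equation, starting from $r=0$. The ratio $\theta=\delta_n/\sqrt{\mu_n}$ solves $\dot\theta=\sqrt{\mu_n}(1-\theta^2)-2d\theta$ with $\theta(0)=\sqrt{(n-1)/(n+1)}$. This gives the first claim.

Since $\dot d\le2d$, the function $h_n=\Gamma_n-d$ satisfies
\[
\dot h_n=\mu_n+d^2-\dot d-h_n^2\ge n^2-2-h_n^2,\qquad h_n(0)=n .
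\]
So $h_n\ge\sqrt{n^2-2}$. The difference $Z=\Gamma_{n+1}-\Gamma_n$ solves $\dot Z=2n+1-(h_n+h_{n+1})Z$ with $Z(0)=1$. Hence
\[
\frac1Z\ge\frac{\sqrt{n^2-2}+\sqrt{(n+1)^2-2}}{2n+1},
\]
which gives the numerical bounds.

Finally, $z=\Gamma_n\,\partial\Gamma_n/\partial\mu_n$ is positive and satisfies $\dot z\ge\Gamma_n(1-3z)$ with $z(0)>1/2$. So $z\ge1/3$. It remains to note that $\mu_{2n}-\mu_n=3n^2$.
\end{proof}

\section{Reduction and a necessary condition for bifurcation}\label{s:red}

Write $\Omega=\{r^2<1+2\xi(\vp)\}$. The area constraint says that $\xi$ has mean zero. After a translation, which only rescales $\Lambda$, we may assume that $\xi$ has no first harmonic.

Pull \eqref{pde} back to the disk by a radial stretching. Near a radial state the implicit function theorem gives $S$ as an analytic function of $(\xi,V,\Lambda)$. Indeed, the Dirichlet problems for $L_n$, $n\ge1$, are uniquely solvable by \eqref{psi}. If $L_0$ has a Dirichlet kernel, we solve modulo this radial function and add its amplitude to the parameters; this is needed only for part (i) of Theorem \ref{main}. With $u=S-Vx$, condition \eqref{bc} says that the function
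\[
\B(\xi,V,\Lambda)=\beta\kappa-\partial_\nu u\in C^\gamma(\mathbb S^1)
\]
is constant.

\begin{lem}\label{l:der}
{\rm(a)} At any radial state, $\partial_V\B=(1-X(1))\cos\vp$, and $\partial_\xi\B$ multiplies the $n$th harmonic, $n\ge2$, by $\mu_n(\beta-\beta_n)$, with $\beta_n$ taken at that state.

{\rm(b)} At the critical state, the coefficient $c_2$ of $V^2\cos2\vp$ in $\B(0,V,\Lambda_0)$ is positive.

{\rm(c)} At the critical state, for $\xi=a\cos(l\vp-\vp_0)$ with $l\geq2$,
\[
\partial_a\partial_V\B=\tfrac12A_+\cos((l+1)\vp-\vp_0)-\tfrac12A_-\cos((l-1)\vp-\vp_0),
\]
where, with all $\delta_n$ taken at $r=1$,
\begin{equation}\label{Apm}
A_->0,\qquad A_+\ge l-1+\delta_{l+1}-\delta_2,\qquad A_++A_-\ge2l+\delta_{l+1}-\delta_{l-1}.
\end{equation}
\end{lem}

\begin{proof}
(a) For $\xi=a\cos n\vp$ we have $\partial_au=p\psi_n\cos n\vp$ and $\partial_a\kappa=\mu_n\cos n\vp$. This gives the multiplier $\mu_n\beta-q_1\delta_n(1)$. Next, $\partial_Vu=-U(r)\cos\vp$, where $L_1U=R^2r$ and $U(1)=1$. So $U>0$ and $L_1(U-r)=mr$. Multiplying the last equation by $rp$ and integrating gives $U'(1)=1-X(1)$.

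(b) The coefficient of $V^2\cos2\vp$ in $u$ solves $L_2w=mU^2/4$ with $w(1)=0$. Hence $c_2=-w'(1)>0$.

(c) We take $\vp_0=0$; the phase is simply carried through the computation. Now $U'(1)=0$ and $U''(1)=1-\Lambda_0$. The function $w=\partial_a\partial_Vu$ satisfies
\[
(-\Delta+R^2-m)w=-mUp\psi_l\cos l\vp\cos\vp,\qquad w|_{r=1}=-\cos l\vp\cos\vp,
\]
and
\[
\partial_a\partial_V(\partial_\nu u)=w_r+(\Lambda_0-1)\cos l\vp\cos\vp+l\sin l\vp\sin\vp .
\]
Find $w_r$ by testing with $p\psi_{l\pm1}$, and use $\Lambda_0=q_1(1+d(1))$. This yields the stated formula with
\[
A_\pm=l\pm\bigl(\delta_{l\pm1}-(q_1-1)(1+d)-I_{l,l\pm1}\bigr)\big|_{r=1},\qquad I_{l,n}=\frac1{q_1}\int mUp^2\psi_l\psi_n\,r\,dr .
\]
Since $q_1>1$ and $\delta_{l-1}<l$, we have $A_->0$. The formula for $A_+$ is also valid for $l=1$. In that case $\xi$ is an infinitesimal translation and $\partial_V\B=0$, so $A_+=0$. Subtracting this identity, we obtain in general
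\[
A_+=l-1+\delta_{l+1}-\delta_2+I_{1,2}-I_{l,l+1}.
\]
As $\psi_n$ decreases with $n$, \eqref{Apm} follows.
\end{proof}

The operator $\partial_\xi\B$ is a compact perturbation of $-\beta\partial_\vp^2$, and $\beta=\beta_l$ for at most one $l$. In that case let $a\in\mathbb C$ be the $l$th harmonic of $\xi$, that is, the coefficient of $\cos l\vp$ plus $i$ times that of $\sin l\vp$. Otherwise omit $a$.

By the Lyapunov--Schmidt method there is a locally unique analytic $\xi(a,V,\Lambda)$ for which $\B$ has only the harmonics $0$, $1$ and $l$. Denote the last two by $F$ and $G$. The reduction respects rotations and reflections, and it can be carried out in any $C^{k,\gamma}$. The problem is now $F=G=0$.

For $V=0$ the reduced solution is invariant under rotation by $2\pi/l$, or is radial. So $F$ vanishes at $V=0$, and
\begin{equation}\label{F1}
F=VF_1(a,V,\Lambda),\qquad F_1(0,0,\Lambda)=1-X(1).
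\end{equation}
Traveling waves can therefore bifurcate only from a critical state. With Theorem \ref{t:crit}, this proves Theorem \ref{main}(i).

\section{Bifurcation of traveling waves}\label{s:bif}

We now work near $(\Lambda_0,\Phi_0)$. When $a$ is real or absent, the reduced solution is even in $\vp$, and $F_1$ and $G$ are real. Since $\partial_\Lambda F_1<0$, the equation $F_1=0$ defines an analytic function $\Lambda=\Lambda(a,V)$.

If $\beta\ne\beta_l$ for all $l$, no further equation remains, and all nearby steady states are radial. This proves (ii) and (iv) in that case.

Let $\beta=\beta_l$ and let $a$ be real. By symmetry, $G(a,0,\Lambda)=aG_1(a,\Lambda)$ with $G_1$ even in $a$. Also $\partial_\Lambda G_1=-\mu_l\partial_\Lambda\beta_l<0$. So there is a branch of nonradial steady states
\begin{equation}\label{branch}
\Lambda=\Lambda^s(a)=\Lambda_0(1+\Lambda_2a^2+O(a^4)),
\end{equation}
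which completes the proof of (iv). Traveling waves with real $a$ correspond to the zeros with $V\ne0$ of
\[
g(a,V)=G(a,V,\Lambda(a,V)).
\]

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $l=2$, and first allow complex $a$. By reflection symmetry ${\rm Im}\,F_1$ is odd in ${\rm Im}\,a$. By Lemma \ref{l:der}(c) it equals $(-A_-/2+o(1))\,{\rm Im}\,a$. So $a$ is real for every nearby traveling wave.

Lemma \ref{l:der} gives, with $O_j$ denoting terms of order at least $j$ in $(a,V,\Lambda-\Lambda_0)$,
\begin{align*}
F_1&=-\partial_\Lambda X(1)\,(\Lambda-\Lambda_0)-\tfrac12A_-a+O_2,\\
G&=-3\,\partial_\Lambda\beta_2\,(\Lambda-\Lambda_0)a+c_2V^2+O_3 .
\end{align*}
The other monomials of degree at most two do not produce the relevant harmonic. Eliminating $\Lambda$, we get
\begin{equation}\label{g2}
g=c_1a^2+c_2V^2+O_3,\qquad c_1=\frac{3A_-\,\partial_\Lambda\beta_2}{2\,\partial_\Lambda X(1)}>0 .
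\end{equation}
Hence the origin is an isolated zero of $g$.
\end{proof}

\begin{rem}
For $\beta$ near $\beta_2$, the term $3(\beta-\beta_2)a$ is added to \eqref{g2}, and the remainder is cubic in $(a,V,\beta-\beta_2)$. By the Morse lemma, the nearby traveling waves lie on a closed curve through the radial state. Their maximal speed is asymptotic to $3|\beta-\beta_2|/(2\sqrt{c_1c_2})$, so the curve shrinks to a point as $\beta\to\beta_2$.

In \cite{BFR} the area constraint is imposed in linearized form. This changes only the remainders $O_2$ and $O_3$ above, so (iii) holds in that setting as well.
\end{rem}

The remaining case rests on the next result, which says that the states \eqref{branch} leave the threshold of motion at second order.

\begin{prop}\label{p:key}
For every $R>0$ and $l\ge3$ there is $c>0$ such that, for $\beta=\beta_l$,
\[
F_1(a,0,\Lambda^s(a))=ca^2+O(a^3).
\]
\end{prop}

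\begin{proof}[Proof of Theorem \ref{main}(ii) for $\beta=\beta_l$, $l\ge3$]
By Proposition \ref{p:key}, $\Lambda(a,0)-\Lambda^s(a)$ vanishes exactly to second order at $a=0$. So $g(a,0)$ vanishes exactly to third order. By the Weierstrass preparation theorem, the zeros of $g$ near the origin are those of a real cubic polynomial in $a$ with coefficients analytic in $V$. It has a real root for each small $V$. By Puiseux's theorem one can choose a root $a(V)$ that is real and continuous on some $[0,V_0)$, with $a(0)=0$.
\end{proof}

\section{Drift of nonradial steady states}\label{s:non}

Here we prove Proposition \ref{p:key}. Fix $l\ge3$ and $\beta=\beta_l$, and write
\[
\mu=\mu_l\ge8,\qquad\psi=\psi_l,\qquad\delta=\delta_l(r),\qquad\delta_*=\delta(1)\le\sqrt\mu,\qquad \E=q_1^2\delta_*=q_1\beta\mu .
\]
Radial quantities refer to the critical state unless they carry the subscript $a$. Let $P=-\partial_\nu S$. Along the branch \eqref{branch} define $X_2$ by
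\begin{equation}\label{X2}
\int_\Omega\Lambda(e^S-1)-\frac12\int_{\partial\Omega}P=\pi q_1X_2a^2+O(a^3).
\end{equation}
The left side is even in $a$, and it vanishes at $a=0$ by criticality.

\begin{lem}\label{l:star}
We have $F_1(a,0,\Lambda^s(a))=(X_*-X_2)a^2+O(a^3)$, where
\[
X_*\ge1.82\mu\quad(l\ge4),\qquad X_*\ge10.12+0.865\delta_*+0.1875\delta_*^2\quad(l=3).
\]
\end{lem}

\begin{proof}
Multiplying \eqref{pde} by $S_x$ gives
\begin{equation}\label{mom}
-\frac12\int_{\partial\Omega}P^2\nu_x=V\int_\Omega\Lambda e^{-Vx}(e^S-1).
\end{equation}
Apply this to the reduced solution with $\Lambda=\Lambda^s(a)$. Its $V$-derivative at $V=0$ contains only harmonics congruent to $\pm1$ modulo $l$. Hence
\[
P=\lambda-\beta\kappa-V\nu_x+VF_1\cos\vp+O(V^2).
\]
On a closed curve $\int\nu_x=\int\kappa\nu_x=0$. At $V=0$, the $l$-fold symmetry gives $\int P\nu_x^2=\frac12\int P$. So the terms of order $V$ in \eqref{mom} read
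\[
F_1\int_{\partial\Omega}P\nu_x\cos\vp=-\pi q_1X_2a^2-\frac{\beta^2}2\,\partial_V\!\int_{\partial\Omega}(\kappa-1)^2\nu_x+O(a^3).
\]
The integral on the left is $\pi q_1+O(a)$. At $V=0$ we have $\kappa-1=\mu a\cos l\vp+O(a^2)$, and by Lemma \ref{l:der},
\[
\partial_V\kappa=-\frac a2\Bigl(\frac{A_+\cos(l+1)\vp}{\beta_l-\beta_{l+1}}+\frac{A_-\cos(l-1)\vp}{\beta_{l-1}-\beta_l}\Bigr)+O(a^2).
\]
Using \eqref{betan}, we obtain the expansion with
\[
X_*=\frac\mu4\Bigl[\Bigl(\frac1{\Gamma_{l+1}-\Gamma_l}+\frac{\delta_*}\mu\Bigr)A_++\Bigl(\frac1{\Gamma_l-\Gamma_{l-1}}-\frac{\delta_*}\mu\Bigr)A_-\Bigr]_{r=1}.
\]

Now use \eqref{Apm} and Lemma \ref{l:ric}(b). The latter gives, at $r=1$,
\[
\delta_{l+1}-\delta_{l-1}\ge\delta_*\frac{\sqrt{\mu_{l+1}}-\sqrt{\mu_{l-1}}}{\sqrt\mu}\ge\frac{2\delta_*}{\sqrt\mu}.
\]
For $l\ge4$ the bracket in $X_*$ is therefore at least
\[
\Bigl(0.91-\frac{\delta_*}\mu\Bigr)\Bigl(2l+\frac{2\delta_*}{\sqrt\mu}\Bigr)+\frac{2\delta_*}\mu(l-1)\ge1.82\,l .
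\]
For $l=3$ we have $\delta_4-\delta_2\ge\frac34\delta_*$, and the bracket is at least
\[
\bigl(0.81-\tfrac18\delta_*\bigr)\bigl(6+\tfrac34\delta_*\bigr)+\bigl(0.1+\tfrac14\delta_*\bigr)\bigl(2+\tfrac34\delta_*\bigr).\qedhere
\]
\end{proof}

It remains to show that $X_2<X_*$. By symmetry, the stress of a state \eqref{branch} has a critical point at the origin, and this point is a nondegenerate maximum. So for small $a$ its level curves are star-shaped. Write the level curve that encloses the area $\pi r^2$ as
\[
x^2+y^2=r^2(1+2\xi(r,\vp)),
\]
and let $\Phi_a(r)$ be the value of $S$ on it. Then $\xi(1,\cdot)$ is the previous $\xi$, and $\overline\xi=0$, where a bar denotes the mean in $\vp$. The functions $\xi$, $\dot\xi$ and $\xi_\vp$ are bounded and smooth in $a$. Put
\[
\sigma^2=1+2\xi+\frac{\xi_\vp^2}{1+2\xi},\qquad j=1+2\xi+\dot\xi,\qquad K=\overline{\sigma^2/j},\qquad q_a=-r\Phi_a' .
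\]
The length and area elements are $r\sigma\,d\vp$ and $rj\,dr\,d\vp$, and $|\nabla S|=q_a\sigma/(rj)$. So the flux of $-\nabla S$ through the level curve is $2\pi q_aK$, and
\begin{equation}\label{flux}
(q_aK)'=r(\Lambda e^{\Phi_a}-R^2\Phi_a).
\end{equation}

To first order $\xi=a\eta\cos l\vp$ with $\eta=\psi/r$. Hence
\[
K=1+a^2k+O(a^3),\qquad k=\frac{\mu\psi^2+\dot\psi^2}{2r^2}.
\]
By \eqref{psi}, the function $\Pi=p^2\psi\dot\psi/\E$ increases from $0$ to $1$, and $d\Pi=2q^2k\,dt/\E$. We write $\langle h\rangle=\int h\,d\Pi$. Expand
\[
q_aK=q(1+a^2v+\dots),\qquad\Phi_a=\Phi_0+a^2\zeta+\dots,\qquad\omega=\Lambda_2+\zeta,\qquad Y=v(1).
\]
Then \eqref{flux} gives
\begin{equation}\label{sys}
\zeta'=-p(v-k),\qquad\zeta(1)=0,\qquad(qv)'=r(m\omega-R^2\zeta).
\end{equation}
Two consequences are
\begin{gather}
-(rp^2v')'=rp^2\bigl(m\omega+(R^2-m)k\bigr),\label{veq}\\
\int\zeta L_0\Psi\,r\,dr=\Lambda_2\int m\Psi r\,dr+\int kq\Psi'\,dr-q_1Y\Psi(1),\label{green}
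\end{gather}
the latter for any smooth radial $\Psi$.

Let $(v^0,\zeta^0,\omega^0)$ be the solution of \eqref{sys} with $k=0$ obtained by differentiating the stable curve, normalized by $v^0(1)=1$. By Lemma \ref{l:ric}(a), $v^0$ decreases; also $\omega^0>0$. Let $w_0>0$ be the regular solution of $L_0w_0=0$ with $w_0(1)=1$.

The next three lemmas bound $X_2$ in terms of $Y$, and then bound $Y$.

\begin{lem}\label{l:X2}
There is $C_0\in[1,7/4]$ such that $X_2\le C_0Y-\delta_*/2-(\mu-\delta_*^2)/4$.
\end{lem}

\begin{proof}
By \eqref{flux} and integration by parts, the left side of \eqref{X2} equals $\pi$ times
\[
\int(q_aK)'q_a\,dr+R^2\!\int\Phi_a^2r\,dr-(q_aK)(1).
\]
Hence
\begin{equation}\label{X2b}
q_1X_2=q_1(q_1-1)Y+2R^2\!\int\Phi\zeta r\,dr-\int kqq'\,dr .
\end{equation}
Choose $\Psi$ with $L_0\Psi=2R^2\Phi$ and $\int m\Psi r\,dr=0$. By \eqref{green},
\[
X_2=C_0Y+\frac1{q_1}\int kq(\Psi'-q')\,dr,\qquad C_0=q_1-1-\Psi(1).
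\]
Since $\frac d{dt}[p^2(\mu\psi^2-\dot\psi^2)]=4d\,q^2k$, we have
\[
\int kqq'\,dr=\int q^2k(1+d)\,dt=q_1^2\Bigl(\frac{\delta_*}2+\frac{\mu-\delta_*^2}4\Bigr).
\]
As $q_1>1$, it suffices to show that $\Psi'\le0$ and to bound $C_0$.

\emph{Step 1: $\Psi'\le0$.} The ratio $\Psi/w_0$ decreases, so $\Psi$ changes sign once, from plus to minus, at some $r_1$. In particular $\int_0^rm\Psi s\,ds\ge0$ for all $r$. We have
\[
-r\Psi'=\int_0^r\bigl(2R^2\Phi+(m-R^2)\Psi\bigr)s\,ds .
\]
If $m(r_1)\ge R^2$, the claim follows from the pointwise inequality $(m-R^2)\Psi\ge(1-R^2/m(r_1))m\Psi$. Otherwise the integrand is positive on $(r_1,1)$, and it suffices to consider $(0,r_1)$. There $L_1(-\Psi')=p(2R^2+m\Psi)>0$ and $\Psi'(r_1)\le0$, so the maximum principle applies.

\emph{Step 2: growth of $v^0$.} Differentiate \eqref{id2} along the stable curve, recalling that the variation of $d$ is $\dot v^0$. This gives
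\[
-q\dot v^0=\frac{q^2}2v^0+R^2\!\int_0^r\bigl[\zeta^0(s)-(1-\Phi(s))(v^0(s)-v^0(r))\bigr]qs\,ds .
\]
Since $v^0$ decreases,
\[
\zeta^0(s)=\int_s^1v^0p\le v^0(r)\Phi(s)+\int_s^r(v^0-v^0(r))p .
\]
By Fubini's theorem, \eqref{id1} and $X\le1$,
\begin{equation}\label{harn}
-\dot v^0\le v^0+\frac{R^2}q\int_0^r(\tilde\Phi(s)-1)(v^0(s)-v^0(r))\,qs\,ds .
\end{equation}
If $\Phi(0)\le1$, this gives $v^0\le1/r$.

Let $\Phi(0)>1$. By \eqref{sub} and \eqref{conc}, and since $\Phi(0)\le q_1<2$,
\[
R^2(\Phi(0)-1)\le12J\,\frac{\Phi(0)-1}{\Phi(0)^2}\le\frac{6(2-q_1)(q_1-1)}{q_1}\le6(3-2\sqrt2)<\frac{21}{20}.
\]
Suppose that $r$ is the first point where $-\dot v^0=\frac54v^0$. For $s<r$ we have $v^0(s)\le v^0(r)(r/s)^{5/4}$ and $q(s)\le q(r)s/r$. Then \eqref{harn} gives
\[
\frac54\le1+R^2(\Phi(0)-1)\Bigl(\frac47-\frac13\Bigr)<\frac54,
\]
a contradiction. Hence $v^0\le r^{-5/4}$. In this case also $q_1>5/4$. Otherwise \eqref{sub} would give $d\ge1/4$, so that $p\le q_1r^{1/4}$ and $\Phi(0)\le1$.

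\emph{Step 3: the bound on $C_0$.} Apply \eqref{green} to the solution with $k=0$. Since $2R^2\int\Phi\zeta^0r\,dr=\int v^0\,dN$ and $N(1)=2J=q_1(2-q_1)$,
\[
C_0=1+(2-q_1)\Bigl(\int v^0\frac{dN}{N(1)}-1\Bigr)\ge1 .
\]
Both $p$ and $\Phi/(1-r)$ increase. Hence so does $\tilde\Phi/(1-2r/3)$, and the probability measure $dN/N(1)$ has an increasing density with respect to $6r^2(1-2r/3)\,dr$. Therefore
\[
\int r^{-\tau}\frac{dN}{N(1)}\le\frac6{3-\tau}-\frac4{4-\tau}.
\]
The right side equals $5/3$ for $\tau=1$ and is less than $2$ for $\tau=5/4$. The two cases of Step 2 give $C_0\le5/3$ and $C_0\le7/4$, respectively.
\end{proof}

\begin{lem}\label{l:low}
If $Y>k(1)=(\mu+\delta_*^2)/2$, then $2\langle v\rangle-Y\ge Y-1.06$.
\end{lem}

\begin{proof}
\emph{Step 1: $\Lambda_2\ge0$.} We have
\[
\bigl(rp^2(w_0'/p)'\bigr)'=rp^2mw_0>0,\qquad \bigl(rw_0^2(p/w_0)'\bigr)'=w_0p/r>0 .
\]
So $w_0'\le p\,w_0'(1)/q_1\le p\,d(1)/q_1$. Using $\int kqp\,dr=\E/2$ and $\Gamma_l\ge d$, we get
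\[
\int kqw_0'\,dr\le q_1d(1)\delta_*/2\le q_1\mu/2<q_1Y .
\]
Now take $\Psi=w_0$ in \eqref{green}.

\emph{Step 2: $\omega\ge0$.} By \eqref{veq}, the function $\hat v=v-k$ satisfies
\[
-(rp^2\hat v')'=rp^2m\omega+\frac1r\Bigl[p^2Wk+\frac d{dt}(p^2\dot k)\Bigr].
\]
By \eqref{ode} and \eqref{psi}, the bracket equals $p^2\eta^2/2$ times
\[
4\bigl(\mu-(d+2)\delta\bigr)^2+4(\mu-4+d^2)\delta^2+(d-1)(d-3)(\mu+\delta^2)+\dot d\,(\mu-3\delta^2).
\]
Use $-9/4\le\dot d\le2d$ and $4\mu-13+5d^2-10d\ge(d+2)^2$. Then this expression is at least
\[
4\bigl(\mu-(d+2)\delta\bigr)^2+(d+2)^2\delta^2-\tfrac{13}4\mu\ge\tfrac45\mu^2-\tfrac{13}4\mu>0 .
\]
Let $c\ge0$ be minimal such that $\hat v+cv^0\ge0$ on $[0,1]$. Then
\[
\omega+c\omega^0=\Lambda_2+c\omega^0(1)+\int_r^1(\hat v+cv^0)p\,ds\ge0 .
\]
So $\hat v+cv^0$ decreases, and it is positive at $r=1$. By minimality $c=0$, and hence $\omega\ge0$.

\emph{Step 3.} Integrate by parts twice and use \eqref{veq}, $\omega\ge0$ and $W\ge-9/4$:
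\[
2\langle v\rangle-2Y=\frac1\E\int(1-\psi^2)p^2\bigl(m\omega+(R^2-m)k\bigr)r\,dr\ge-\frac98\bigl\langle(1-\psi^2)r^{-2}\bigr\rangle .
\]
Since $\dot\Pi/\Pi=\delta+\mu/\delta\ge2\sqrt\mu\ge2\delta$, we have $\Pi\le\psi^2$ and $\Pi\le r^{2\sqrt8}$. So the last average is at most $\int_0^1(1-\Pi)\Pi^{-1/\sqrt8}\,d\Pi<0.94$.
\end{proof}

So far the boundary condition \eqref{bc} has not been used to restrict $Y$. It enters through the next lemma, which is proved in Appendix \ref{s:app}.

\begin{lem}\label{l:up}
We have $2\langle v\rangle-Y\le0.573\mu+1+\delta_*/4+0.123\delta_*^2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:key}]
By Lemmas \ref{l:low} and \ref{l:up},
\[
Y\le\max\bigl\{(\mu+\delta_*^2)/2,\ 0.573\mu+2.06+\delta_*/4+0.123\delta_*^2\bigr\}.
\]
If $l\ge4$, then $\mu\ge15$ and $\delta_*^2\le\mu$ give $Y\le\mu$. By Lemmas \ref{l:star} and \ref{l:X2}, $X_2\le1.75\mu<X_*$.

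If $l=3$, then $\mu=8$ and $\delta_*\le\sqrt8$ give $Y\le6.7+0.6\delta_*$. So $X_2\le9.725+0.55\delta_*+0.25\delta_*^2$, and
\[
X_*-X_2\ge0.395+0.315\delta_*-0.0625\delta_*^2>0 .\qedhere
\]
\end{proof}

\section{Conclusions}

For each cell area, motion can branch off exactly one radial steady state, and it does so for every surface tension except $\beta_2$. At the resonances with $l\ge3$, traveling waves and nonradial steady states appear together, as predicted in \cite{BFR}. At the resonance with the elliptical mode, the branch of traveling waves collapses to a point. These results are local. They do not address stability, or the existence at $\beta=\beta_2$ of traveling waves far from the radial states.

\appendix
\section{Asymptotic expansion of the nonradial steady states}\label{s:app}

We prove Lemma \ref{l:up}, keeping the notation of Section \ref{s:non}. Note that $\mu_{2l}=4\mu+3$.

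\medskip\noindent\emph{Step 1: an averaging formula.} Let
\begin{equation}\label{trial}
\xi=a\eta\cos l\vp+a^2\chi(r)\cos2l\vp
\end{equation}
with an arbitrary $\chi$. For a parameter $\theta$ put
\[
c=(1-2a\theta\eta\cos l\vp)^{1/2},\qquad \Theta(\theta)=9\mu+6+(4\mu+2)\theta+\theta^2 .
\]
Up to terms of fifth order,
\[
\sigma=1+\xi-\tfrac12\xi^2+\tfrac12\xi^3-\tfrac58\xi^4+\tfrac12\xi_\vp^2\bigl(1-3\xi+\tfrac{15}2\xi^2\bigr)-\tfrac18\xi_\vp^4 .
\]
Averaging in $\vp$ gives
\begin{equation}\label{avg}
\begin{split}
\overline{\sigma c}=1&+\frac{a^2\eta^2}4(\mu-2\theta-\theta^2)+a^4\Bigl(\frac{\mu_{2l}}4\chi^2-\frac{\Theta(\theta)}8\eta^2\chi\Bigr)\\
&+a^4\eta^4\Bigl(-\frac{3(\mu^2-8\mu-4)}{64}+\frac{3\mu}{16}\theta-\frac{\mu-2}{32}\theta^2-\frac3{16}\theta^3-\frac{15}{64}\theta^4\Bigr)+O(a^5).
\end{split}
\end{equation}

Let $\ell=\overline{\sigma(1,\cdot)}$, the perimeter divided by $2\pi$, and let $b=\chi(1)$. Taking $\theta=0$ and $r=1$ in \eqref{avg}, we get
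\[
\ell=1+\frac\mu4a^2+\Bigl(\ell_4+\frac{\mu_{2l}}4(b-b_0)^2\Bigr)a^4+O(a^5),
\]
where
\begin{equation}\label{l4}
b_0=\frac{9\mu+6}{4\mu_{2l}}\ge\frac12,\qquad\frac{8\ell_4}\mu=-\frac{3(\mu^2-8\mu-4)}{8\mu}-\frac{(9\mu+6)^2}{8\mu\mu_{2l}}\le\frac12-\frac{3\mu}8 .
\end{equation}
The first variation of $\ell$ in a direction $h$ is $\overline{\kappa h}$, and $\overline{\kappa\sigma}=1$. Hence
\begin{equation}\label{kap}
\kappa=1+\mu a\cos l\vp+a^2\bigl(-\tfrac34\mu+\mu_{2l}(b-b_0)\cos2l\vp\bigr)+O(a^3).
\end{equation}

\medskip\noindent\emph{Step 2: a bound for the bulk term.} For \eqref{trial} write $K=1+a^2k+a^4k_4+O(a^5)$. We claim that, whatever $\chi$ is,
\begin{equation}\label{bulk}
\frac4\E\int q^2(k^2-k_4)\,dt\le\frac98\mu+\frac12 .
\end{equation}
Take $\theta=\delta$. Since $\dot\eta=(\delta-1)\eta$, we have $\overline{jc^2}=1-a^2\delta(1+\delta)\eta^2$. By the Cauchy--Schwarz inequality, $1/K\le\overline{jc^2}/(\overline{\sigma c})^2$. The two sides agree below order $a^4$. Comparing the terms of order $a^4$, and minimizing \eqref{avg} over $\chi$, we obtain $4(k^2-k_4)\le\eta^4\mathcal P$, where
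\begin{align*}
\mathcal P&=\tfrac98\mu^2-3\mu-\tfrac32-\tfrac52\mu\delta+\tfrac34(\mu-2)\delta^2-\tfrac32\delta^3+\tfrac58\delta^4+\frac{\Theta(\delta)^2}{8\mu_{2l}}\\
&=\tfrac98\mu^2-\tfrac{15}{32}\mu-\tfrac3{128}+\bigl(\tfrac{15}{16}-\tfrac\mu4\bigr)\delta+\bigl(\tfrac{5\mu}4-\tfrac{13}{16}\bigr)\delta^2-\tfrac54\delta^3+\tfrac58\delta^4+\frac{(\delta^2-\delta-\frac34)^2}{8\mu_{2l}} .
\end{align*}
The last fraction is at most $(\delta^4+\frac32\delta+\frac9{16})/280$. Since $0\le\delta\le\sqrt\mu$,
\[
\mathcal P\le\tfrac98\mu^2-\tfrac{15}{32}\mu+\bigl(1-\tfrac\mu4\bigr)\delta+1.9\mu\delta^2\le\bigl(\tfrac98\mu+\tfrac12\bigr)(\mu-2\delta+3\delta^2).
\]
The second inequality holds because the difference, $\frac{31}{32}\mu-2(\mu+1)\delta+(1.475\mu+1.5)\delta^2$, has negative discriminant in $\delta$ for $\mu\ge8$. Now \eqref{bulk} follows by integrating
\[
\frac d{dt}(p^2\psi\dot\psi\,\eta^2)=q^2\eta^4(\mu-2\delta+3\delta^2).
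\]

\medskip\noindent\emph{Step 3: the solvability condition.} Return to the steady state. Its function $\xi$ has the form \eqref{trial} up to $O(a^3)$; from now on $\chi$ and $b$ refer to it. Freeze $q_a$ and $\lambda$, and consider on functions with $\overline\xi=0$ the functional
\[
\N(\xi)=\int q_a^2(K-1)\,dt-2\beta(\lambda-\beta)(\ell-1).
\]
The Dirichlet integral of $S$ is $2\pi\int q_a^2K\,dt$. The potential part of the energy of \eqref{pde} depends only on $\Phi_a$. So, by \eqref{pde}, the variation of $\int q_a^2K\,dt$ in a direction $h$ with $\overline h=0$ reduces to the boundary term $-\overline{P^2h(1,\cdot)}$. Since $P=(\lambda-\beta)-\beta(\kappa-1)$, we obtain
\begin{equation}\label{EL}
\N'(\xi)h=-\beta^2\,\overline{(\kappa-1)^2h(1,\cdot)} .
\end{equation}
Integrating \eqref{bc} over the boundary gives $\lambda\ell=\beta+(q_aK)(1)$. Hence, up to $O(a^3)$,
\[
\lambda-\beta=q_1+a^2\Bigl(q_1Y-\frac{(q_1+\beta)\mu}4\Bigr),\qquad q_a^2=q^2\bigl(1+2a^2(v-k)\bigr).
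\]

Let $\N_2,\N_3,\N_4$ be the homogeneous parts of $\N$ with the coefficients taken at $a=0$. Let $a^2\mathcal M$ be the leading change in the quadratic part due to the coefficients. Put $\xi_1=\eta\cos l\vp$, which lies in the kernel of $\N_2$, and $\xi_2=\chi\cos2l\vp$. Then
\[
\frac{2\mathcal M(\xi_1)}\E=2\langle v\rangle-Y-2\langle k\rangle+\frac{\mu+\delta_*}4 .
\]
Define the quadratic functional
\[
H(\chi)=\N_2(\xi_2)+\N_3'(\xi_1)\xi_2+\N_4(\xi_1)=\int q^2k_4\,dt-2q_1\beta\Bigl(\ell_4+\frac{\mu_{2l}}4(b-b_0)^2\Bigr),
\]
and let $E=\beta^2\mu^2/4=\E\delta_*/4$. The terms of order $a^2$ in \eqref{EL} give
\begin{equation}\label{Hp}
H'(\chi)h=-Eh(1)\quad\text{for radial }h.
\end{equation}
In particular $2\N_2(\xi_2)+\N_3'(\xi_1)\xi_2=-Eb$. By \eqref{kap}, the terms of order $a^3$ in \eqref{EL}, with $h=\xi_1$, give
\[
2\mathcal M(\xi_1)+2\N_3'(\xi_1)\xi_2+4\N_4(\xi_1)=\beta^2\mu\Bigl(\frac{3\mu}4-\frac{\mu_{2l}}2(b-b_0)\Bigr).
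\]
The left side equals $2\mathcal M(\xi_1)+4H(\chi)+2Eb$.

Put $z=b-b_0$ and $\chi_0=\chi-z\psi_{2l}/r$, so that $\chi_0(1)=b_0$. We have
\[
\N_2(r^{-1}\psi_{2l}\cos2l\vp)=-D/2,\qquad D:=q_1\mu_{2l}(\beta_l-\beta_{2l})>0 .
\]
So \eqref{Hp} gives $H(\chi)=H(\chi_0)-Ez+Dz^2/2$. Combine these relations, using $2\langle k\rangle=4\E^{-1}\int q^2k^2\,dt$ and $\mu_{2l}-\mu=3l^2$. With $k_4$ evaluated at $\chi_0$, the result is
\begin{equation}\label{exact}
2\langle v\rangle-Y=\frac4\E\int q^2(k^2-k_4)\,dt+\frac{8\ell_4}\mu-\frac\mu4+\frac{(1-b_0)\delta_*}2-\frac1\E\Bigl(2Dz^2+\frac{6l^2}\mu Ez\Bigr).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} By \eqref{l4} and \eqref{bulk}, the first four terms on the right of \eqref{exact} sum to at most $\mu/2+1+\delta_*/4$. Maximizing over $z$, we bound the last term by
\[
\frac{9l^4E^2}{2\mu^2D\E}=\frac{9l^4\delta_*^2}{32\mu\mu_{2l}}\cdot\frac{\Gamma_{2l}}{\Gamma_{2l}-\Gamma_l}\Big|_{r=1}.
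\]
By Lemma \ref{l:ric}(b),
\[
\frac{\Gamma_{2l}}{\Gamma_{2l}-\Gamma_l}\le\frac32+\frac{2\Gamma_l^2}{\Gamma_{2l}^2-\Gamma_l^2}\le\frac32+\frac{\Gamma_l^2}{l^2}.
\]
Since $\delta_*\Gamma_l(1)=\mu$ and $l\ge3$, the last term in \eqref{exact} is at most
\[
\frac{9l^2}{32\mu_{2l}}\Bigl(\mu+\frac{3l^2}{2\mu}\delta_*^2\Bigr)\le\frac{81}{1120}\Bigl(\mu+\frac{27}{16}\delta_*^2\Bigr)\le0.073\mu+0.123\delta_*^2 .
\]
This proves Lemma \ref{l:up}.\qed

\end{document}
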